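\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Thom's phase rule]{Unfoldings of real singularities, local minima and Thom's phase rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thom's version of the Gibbs phase rule predicts that a Morse function in the miniversal unfolding of a real singularity has at most $c+1$ local minima, where $c$ is the codimension of the Thom stratum. We show that the rule is true in corank at most two and false in every higher corank, and we prove a substitute for it. We also answer a question of Teissier on bringing the critical points of equal index to the same level.
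\end{abstract}

\maketitle

\section{Introduction}

A degenerate critical point is usually studied through the Morse functions into which it breaks up. In Thom's catastrophe theory \cite{Th}, a real function germ $f$ with finite Milnor number $\mu$ is a potential, and the local minima of its small perturbations are the phases which may coexist. The miniversal unfolding of $f$ has $\mu-1$ parameters. Those along the \emph{Thom stratum} $T_0\subset\bR^{\mu-1}$ are regarded as inessential. If $m(f)$ denotes the largest number of local minima of a Morse function in the unfolding, then Thom's form of the Gibbs phase rule is the inequality
\begin{equation}\label{eq:gibbs}
m(f)\le \codim T_0+1 .
\end{equation}
The question is therefore: {\em can a singularity produce more local minima than its number of essential parameters, plus one?}

Teissier observed that (\ref{eq:gibbs}) would follow if the minima could always be brought to one level \cite{Te1}. He returned to the subject in \cite[\S 2]{Te2}, where the rule is stated in the above form and left open. The first question of his Problem D in {\em loc.~cit.} is whether the unfolding contains a function whose critical points of equal index have equal values.

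We prove that the rule holds for all singularities of corank at most two (Theorem \ref{t:two}) and that it fails in every corank $n\ge 3$, even for germs with an isolated minimum (Theorem \ref{t:main}, Corollary \ref{c:main}). In corank two we use the existence of real Morsifications, recently established in full generality by Portilla Cuadrado \cite{PC}. The counterexamples remain counterexamples after any semialgebraic refinement of the Thom stratification.

The rule fails by a factor of roughly $n!$. Let $S_m$ be the set of parameters along which the invariant $m$ does not drop; it contains every stratum along which the pattern of phases stays the same. In corank at most $n$, where $n\ge2$, we show that
\[
m(f)\le \frac{n!}{2}\,(\codim S_m+1),
\]
and that $n!/2$ cannot be replaced by a number smaller than $n!/2^{\lceil n/2\rceil}$ (Theorem \ref{t:rule}, Corollary \ref{c:main}). The proof rests on Lech's inequality. It also gives a lower bound for the codimension of the $\mu$-constant stratum in terms of $\mu$, with optimal constant (Corollary \ref{c:mu}). A lower bound in terms of the spectrum is due to Varchenko \cite{Va}.

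Our examples come from comparing a homogeneous germ with the polynomials which have it as leading form. It is well known that a polynomial may have more local minima than coefficients. Sums of polynomials in separate variables show this, as in the constructions of Chmutov \cite{Ch} and of Brugall\'e and Labs \cite{BL}. The point here is that these minima persist when the leading form becomes generic, while the codimension of the Thom stratum drops below the number of lower order coefficients. In three variables we need in addition plane polynomials with many minima, which we get by Shustin's method \cite{Sh}.

Numerical examples are collected in \S\ref{s:ex}. In \S\ref{s:levels} we answer Teissier's question in the negative: for every $n\ge5$ there is a singularity in $n$ variables such that \emph{no} Morse function in its unfolding has all critical points of index $2$ on one level (Theorem \ref{t:levels}).

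\section{Invariants of a real singularity}\label{s:inv}

Let $f:(\bR^n,0)\to(\bR,0)$ be an analytic germ with a critical point at $0$. We denote by $\cO_x$ the ring of holomorphic germs at $x\in\bC^n$ and by $J(f)$ the Jacobian ideal. Throughout, $\mu=\dim\cO_0/J(f)$ is finite, so we may assume that $f$ is a polynomial. Choose real polynomials $g_1,\dots,g_{\mu-1}$ vanishing at $0$ which, together with $1$, give a basis of $\cO_0/J(f)$. The miniversal unfolding is
\[
F_t=f+t_1g_1+\cdots+t_{\mu-1}g_{\mu-1}.
\]

We fix a small closed ball $B_\bC\subset\bC^n$, with real part $B$, and then a much smaller open ball $U\subset\bR^{\mu-1}$, both centered at the origin. For $t\in U$, the critical points of $F_t$ in $B_\bC$ are interior points, their Milnor numbers add up to $\mu$, and their coranks do not exceed that of $f$. By openness of versality (see \cite{AGV}):
\begin{equation}\label{eq:basis}
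1,g_1,\dots,g_{\mu-1}\ \mbox{ is a basis of }\ \bigoplus_{x\in B_\bC}\cO_x/J(F_t).
\end{equation}
In particular, $F$ is a versal unfolding of $F_t$ at each of its critical points. From now on, critical points of $F_t$ are understood to lie in $B$.

\begin{definition}\label{d:inv}
Consider the tuples $(t,x_1,\dots,x_k)\in U\times B^k$ in which $x_1,\dots,x_k$ are distinct critical points of $F_t$. We denote by $m(f)$ the largest $k\ge0$ for which there are such tuples arbitrarily close to the origin, with all the $x_i$ non-degenerate local minima. We define $\nu(f)$ in the same way, requiring instead that $F_t(x_1)=\cdots=F_t(x_k)$.
\end{definition}

Every analytic unfolding of $f$ is induced from a versal one. Hence $m$ and $\nu$ are invariants of right equivalence, they may be computed in any versal unfolding, and any unfolding provides lower bounds for them. We write $m(F_t,x)$, $\nu(F_t,x)$ and $\mu(F_t,x)$ for the invariants of $F_t-F_t(x)$ at a critical point $x$. These are semialgebraic functions of $(t,x)$. For instance, $m(F_t,x)\ge k$ means that $(t,x,\dots,x)$ lies in the closure of the semialgebraic set of tuples of non-degenerate minima.

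Let $L^-(f):=\partial B\cap\{f<0\}$. When $F_t$ is a Morse function, let $N_i$ be the number of its critical points of index $i$. The following facts are standard.

\begin{lemma}\label{l:morse}
If $U$ is small enough, $t\in U$ and $F_t$ is a Morse function, then
\[
N_0\le N_1+1,\qquad N_2\ge b_1(L^-(f)),\qquad \sum_i(-1)^iN_i=1-\chi(L^-(f)).
\]
In particular $2m(f)-1\le\mu$.
\end{lemma}

\begin{proof}
Take $\eta>0$ small and put $X_t^\pm:=B\cap\{F_t\le\pm\eta\}$. The set $X_0^+$ retracts by deformation onto $B\cap\{f\le0\}$, and $X_0^-$ is a deformation retract of $B\cap\{f<0\}$. By the local conic structure, $X_0^+$ is contractible and $X_0^-$ is homotopy equivalent to $L^-(f)$.

For small $t$, the restriction of $F_t$ to $\partial B$ has no critical value in $[-\eta,\eta]$, while all critical values of $F_t$ on $B$ lie in $(-\eta,\eta)$. So the pair $(X_t^+,X_t^-)$ is homeomorphic to $(X_0^+,X_0^-)$. Moreover, up to homotopy, $X_t^+$ is obtained from $X_t^-$ by attaching $N_i$ cells of dimension $i$, for each $i$. The first inequality holds because $X_t^+$ is connected, and the second because $H_2(X_t^+,X_t^-)\simeq H_1(X_t^-)$. The equality computes the Euler characteristic of the pair.

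Finally, Morse functions are dense in the unfolding, non-degenerate minima persist under small perturbations, and $N_0+N_1\le\mu$.
\end{proof}

\section{The Thom stratum}\label{s:thom}

In order that our counterexamples should not depend on conventions, we introduce a general notion.

\begin{definition}\label{d:class}
A \emph{semialgebraic classification} is a partition of the germs with finite Milnor number into classes, each of which is a union of right equivalence classes, with the following property. For every $N$, the germs with $\mu\le N$ fall into finitely many classes, and these are given by semialgebraic conditions on a jet of sufficiently high order. The \emph{stratum} of $f$ in such a classification is the germ at $0$ of the set of $t\in U$ for which $F_t$ has a critical point in the class of $f$.
\end{definition}

The map $(x,t)\mapsto(F_t(x),t)$ is stable and has a canonical Thom stratification. The \emph{Thom stratum} $T_0$ is the germ of the projection to $U$ of the stratum of $\bR\times U$ which contains the origin. Codimensions of subsets of $U$ are taken in $\bR^{\mu-1}$. We use two properties of this construction, for which we refer to \cite{Ma} and \cite[Chapters I and IV]{GWPL}:
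\begin{itemize}
\item[(T1)] The strata in $\bR\times U$ form a Whitney stratification. The number of critical points of $F_t$ on the level $\lambda$ is constant when $(\lambda,t)$ runs through a connected stratum.
\item[(T2)] $T_0$ is the stratum of $f$ in a semialgebraic classification, namely the canonical stratification of the jet space.
\end{itemize}

For $k\ge1$, let $Z_k\subset\bR\times U\times B^k$ be the semialgebraic set of the tuples $(\lambda,t,x_1,\dots,x_k)$ in which the $x_i$ are distinct critical points of $F_t$ on the level $\lambda$.

\begin{lemma}\label{l:Z}
The set $Z_k$ is either empty or a manifold of dimension $\mu-k$.
\end{lemma}

\begin{proof}
It is the zero set of the map
\[
(\lambda,t,x_1,\dots,x_k)\mapsto\bigl(F_t(x_i)-\lambda,\ dF_t(x_i)\bigr)_{1\le i\le k},
\]
from a space of dimension $\mu+nk$ to a space of dimension $(n+1)k$. At a point of $Z_k$, identify the complexified target with $\bigoplus_i\cO_{x_i}/\fm_{x_i}^2$. The derivatives of the map with respect to $\lambda$ and $t_j$ are the classes of $-1$ and $g_j$. The derivatives with respect to the coordinates of $x_i$ are the classes of the partial derivatives of $F_t$ in the $i$-th summand. These partial derivatives vanish at $x_i$, so their classes span the image of $J(F_t)$ in that summand. By (\ref{eq:basis}), the map is a submersion along $Z_k$.
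\end{proof}

The next statement is Teissier's observation \cite{Te1,Te2}, in the form which we need.

\begin{proposition}\label{p:level}
If $\nu(f)\ge2$, then $\nu(f)\le\codim T_0$.
\end{proposition}

\begin{proof}
Let $k=\nu(f)$. By (T1), the origin lies in the closure of a connected stratum $Y\subset\bR\times U$ with at least $k$ critical points over each of its points. Then $Y$ is contained in the image of $Z_k$, so $\dim Y\le\mu-k$. There is only one critical point over the origin. Hence the stratum of the origin is different from $Y$, and it has smaller dimension. We get $\dim T_0\le\mu-1-k$.
\end{proof}

In two variables there are always enough critical points on one level. Indeed, by \cite[Theorem A]{PC}, every reduced real plane curve germ has a \emph{real Morsification}. This is a real deformation of an equation of the curve such that, for small positive values of the parameter, all $\mu$ critical points are real and non-degenerate, and those on the zero level are exactly the saddles. For curves whose branches are all real this goes back to A'Campo \cite{AC} and Gusein-Zade \cite{GZ}.

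\begin{theorem}\label{t:two}
If $f$ has corank at most $2$, then $m(f)\le\codim T_0+1$.
\end{theorem}

\begin{proof}
We may assume that $m(f)\ge2$, so $\mu\ge3$ by Lemma \ref{l:morse}. We claim that
\begin{equation}\label{eq:nu}
\nu(f)\ge\max\{2,(\mu-1)/2\}.
\end{equation}
Adding or removing a non-degenerate quadratic form in separate variables changes neither $\mu$ nor $\nu$. So it suffices to prove (\ref{eq:nu}) for $n=2$.

Take a real Morsification of $\{f=0\}$. The Euler characteristic of an open semialgebraic subset of a circle is non-negative, so Lemma \ref{l:morse} gives $N_0-N_1+N_2\le1$. Since $N_0+N_1+N_2=\mu$, the deformed curve has $N_1\ge(\mu-1)/2$ real singular points. These do not depend on the choice of its equation, hence $\nu(f)\ge(\mu-1)/2$. This proves the claim for $\mu\ge4$. If $\mu=3$, then $f$ is equivalent to $\pm x^4\pm y^2$, and the deformation $\pm(x^2-s^2)^2\pm y^2$ shows that $\nu(f)\ge2$.

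Now Lemma \ref{l:morse}, (\ref{eq:nu}) and Proposition \ref{p:level} give
\[
m(f)\le(\mu+1)/2\le\nu(f)+1\le\codim T_0+1. \qedhere
\]
\end{proof}

\section{A phase rule in arbitrary corank}\label{s:rule}

We now bound the size of any set of parameters over which a large Milnor number persists. A bar denotes the integral closure of an ideal and $e(I)$ denotes the multiplicity of $I$. We use the following two results.

\begin{itemize}
\item[(a)] If $G_s$ is a holomorphic family of germs with $G_s(0)=0$ and with constant Milnor number at $0$, then $(\partial G_s/\partial s)_{|s=0}\in\overline{J(G_0)}$. See \cite{LS} and \cite[Theorem 1.1]{Gr}.
\item[(b)] Lech's inequality \cite{Le}: if $I$ is a proper ideal of finite colength in $\cO=\bC\{x_1,\dots,x_k\}$, then $e(I)\le k!\,\dim\cO/I$.
\end{itemize}

\begin{lemma}\label{l:lech}
If a germ $g$ with finite Milnor number has corank $k$, then $\mu(g)\le k!\,\dim\cO_0/\overline{J(g)}$.
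\end{lemma}

\begin{proof}
The case $k=0$ is clear. Otherwise write $g=h(x_1,\dots,x_k)+x_{k+1}^2+\cdots+x_n^2$ in suitable complex coordinates. The restriction $\cO_0\to\cO=\bC\{x_1,\dots,x_k\}$ is onto and sends $J(g)$ to $J(h)$, hence it sends $\overline{J(g)}$ into $\overline{J(h)}$. Since $J(h)$ is generated by a regular sequence, (b) yields
\[
\mu(g)=e(J(h))=e(\overline{J(h)})\le k!\,\dim\cO/\overline{J(h)}\le k!\,\dim\cO_0/\overline{J(g)}. \qedhere
\]
\end{proof}

\begin{proposition}\label{p:codim}
Let $f$ have corank at most $k$. Let $S\subset U$ be a non-empty semialgebraic set such that, for all $t\in S$, the function $F_t$ has a critical point of Milnor number at least $N$. Then $N\le k!\,(\codim S+1)$.
\end{proposition}

\begin{proof}
By semialgebraic choice and stratification \cite{BCR}, there are an analytic submanifold $S'\subset S$ with $\dim S'=\dim S$ and an analytic map $t\mapsto x(t)$ on $S'$, such that $x(t)$ is a critical point of $F_t$ whose Milnor number is a constant $\mu'\ge N$. Fix $t^0\in S'$, put $x^0=x(t^0)$, and let $I\subset\cO_{x^0}$ be the integral closure of $J(F_{t^0})$. By (\ref{eq:basis}), the linear map
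\[
\rho:\bC^{\mu-1}\to\cO_{x^0}/(I+\bC\cdot1),\qquad w\mapsto\sum_jw_jg_j,
\]
is onto.

Let $w$ be tangent to $S'$ at $t^0$, and let $t(s)$ be an analytic arc in $S'$ with $t(0)=t^0$ and $t'(0)=w$. The family
\[
G_s(y):=F_{t(s)}\bigl(x(t(s))+y\bigr)-F_{t(s)}\bigl(x(t(s))\bigr)
\]
has Milnor number $\mu'$ at $y=0$ for real $s$. The same holds for small complex $s$, since the condition $\mu(G_s)\ge\mu'$ is analytic and the Milnor number is upper semi-continuous. The derivative of $G_s$ at $s=0$ equals $\sum_jw_jg_j(x^0+y)$, up to a constant and a linear combination of the partial derivatives of $G_0$. By (a), $\rho(w)=0$.

Thus the complexified tangent space of $S'$ lies in $\ker\rho$. This gives $\codim S\ge\dim\cO_{x^0}/I-1$, and we conclude by Lemma \ref{l:lech}.
\end{proof}

\begin{corollary}\label{c:mu}
If $f$ has corank at most $k$ and $S_\mu\subset U$ is its $\mu$-constant stratum, then $\mu\le k!\,(\codim S_\mu+1)$. \qed
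\end{corollary}

We shall see in \S\ref{ss:gen} that the constant $k!$ is optimal. Let us now consider the semialgebraic set
\[
S_m:=\{t\in U\mid m(F_t,x)\ge m(f)\mbox{ for some critical point } x \mbox{ of } F_t\}.
\]

\begin{theorem}\label{t:rule}
If $f$ has corank at most $k$, where $k\ge2$, then
\[
m(f)\le\frac{k!}{2}\,(\codim S_m+1).
\]
\end{theorem}

\begin{proof}
For $t\in S_m$, Lemma \ref{l:morse} shows that $F_t$ has a critical point of Milnor number at least $2m(f)-1$. By Proposition \ref{p:codim},
\[
2m(f)-1\le k!\,(\codim S_m+1).
\]
The left hand side is odd and the right hand side is even, so the inequality is strict.
\end{proof}

For $k=2$ the factor is $1$. So, if one requires of a Thom stratum that $m$ be constant along it, the rule in corank two follows from Theorem \ref{t:rule} without appeal to \cite{PC}.

\section{Deformations of homogeneous singularities}\label{s:hom}

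\subsection{Generic points of the $\mu$-constant stratum}\label{ss:gen}
Let $f$ be a real form of degree $d\ge3$ in $n$ variables with an isolated critical point in $\bC^n$, so that $\mu=(d-1)^n$. We choose the $g_j$ to be monomials and put
\[
M:=\{t\in U\mid t_j=0\mbox{ whenever }\deg g_j<d\}.
\]
The ideal $J(f)$ is generated by $n$ independent forms of degree $d-1$. Therefore
\begin{equation}\label{eq:c}
\codim M=c(n,d):=\binom{n+d-1}{n}-n-1 .
\end{equation}
For $t\in M$, the germ of $F_t$ at $0$ has order $d$, and its part of degree $d$ is close to $f$. Its Milnor number is thus $\mu$. By (\ref{eq:basis}), the family $F$, centered at $t$, is a miniversal unfolding of this germ.

In particular $M\subset S_\mu$. Since $(d-1)^n/(c(n,d)+1)\to n!$ as $d\to\infty$, the constant in Corollary \ref{c:mu} cannot be lowered.

\begin{proposition}\label{p:generic}
Fix a semialgebraic classification. There is a dense open subset $M^\circ\subset M$ such that, for $t\in M^\circ$, the germ $g$ of $F_t$ at $0$ and its stratum $T(g)$ satisfy
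\[
\codim\bigl(T(g)\cap S_m(g)\bigr)\le c(n,d),\qquad \nu(g)\le c(n,d).
\]
\end{proposition}

\begin{proof}
Divide $M$ according to the class of the germ of $F_t$ at $0$ and to the values of $m(F_t,0)$ and $\nu(F_t,0)$. This is a finite semialgebraic partition, so the union $M^\circ$ of the interiors of its members is dense in $M$.

Let $t\in M^\circ$ and let $V$ be a neighbourhood of $t$ in $M$ contained in one member. In the unfolding centered at $t$, the germ of $V$ lies in both $T(g)$ and $S_m(g)$. This proves the first inequality.

Let $k=\nu(g)$. Since $c(n,d)\ge1$, we may assume that $k\ge2$. For every $t'\in V$, the point $(0,t',0,\dots,0)$ lies in the closure of $Z_k$ but not in $Z_k$. The frontier of a non-empty semialgebraic set has smaller dimension than the set \cite[Proposition 2.8.13]{BCR}. By Lemma \ref{l:Z} we get $\dim M<\mu-k$, that is, $k\le c(n,d)$.
\end{proof}

Unlike the equality of critical values, the existence of non-degenerate minima is an open condition. This has the following consequence.

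\begin{lemma}\label{l:scale}
Suppose that some real polynomial $P$ with leading form $f$ has $N$ non-degenerate local minima in $\bR^n$. Then $m(F_t,0)\ge N$ for all $t\in M$ close enough to $0$.
\end{lemma}

\begin{proof}
Write $P=f+R$ with $\deg R<d$, and let $f_t$ be the part of degree $d$ of $F_t$. For small $t$, the polynomial $f_t+R$ still has $N$ non-degenerate local minima. Fix such a $t$ and consider the unfolding
\[
H_\e(x):=F_t(x)+\e^dR(x/\e)
\]
of $F_t$, which is polynomial in $\e$. As $\e\to0$, the polynomials $\e^{-d}H_\e(\e x)$ converge to $f_t+R$ coefficientwise. Hence, for small $\e>0$, the function $H_\e$ has $N$ non-degenerate local minima, and these tend to $0$ with $\e$.
\end{proof}

\subsection{Plane polynomials with many minima}\label{ss:plane}
The next lemma is an instance of Shustin's adaptation of Viro's patchworking to critical points \cite{Sh}. We claim no novelty for it and include a proof in order to have an explicit count.

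For $e\ge3$ and $1\le j\le e-2$, we define $a_j$ as follows. If $j$ is odd, $a_j:=e-j-1$. If $j$ is even, $a_j$ is the number of integers $k$ with $1\le k\le e-j-2$ and $k\not\equiv0,-1$ modulo $j+1$. In both cases $a_j\ge(e-j-2)(j-1)/(j+1)$, so that
\begin{equation}\label{eq:A}
A(e):=\sum_{j=1}^{e-2}a_j\ \ge\ e^2/2-O(e\log e).
\end{equation}

\begin{lemma}\label{l:plane}
There is a real polynomial in two variables, of degree at most $e$, with at least $A(e)$ non-degenerate local minima.
\end{lemma}

\begin{proof}
Let $\Delta=\{(i,j)\in\bZ^2\mid i,j\ge0,\ i+j\le e\}$. For $v=(i,j)\in\bZ^2$ write $z^v=x^iy^j$. To certain points $v=(i,j)$ with $i,j\ge1$ we attach two further points $v',v''$ and two positive integers $\alpha,\beta$.
\begin{itemize}
\item[-] If $j$ is odd, we take
\[
v'=(i+1,j),\quad v''=(1,j+1),\quad \alpha=i+j(i-1),\quad \beta=j.
\]
\item[-] If $j$ is even and $i=qj+r$ with $0<r<j$, we take
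\[
v'=(i+q,j+1),\quad v''=(i+q+1,j+1),\quad \alpha=j-r,\quad\beta=r.
\]
\end{itemize}
In both cases $v'-v$, $v''-v$ is a basis of $\bZ^2$, and
\begin{equation}\label{eq:ab}
v=\alpha(v'-v)+\beta(v''-v),\qquad \alpha+\beta\ \mbox{ is even}.
\end{equation}
Call $v$ \emph{marked} if it is of one of these two kinds and $v,v',v''\in\Delta$. The row of height $j$ contains exactly $a_j$ marked points. For even $j$ this is seen by putting $k=i+q=q(j+1)+r$.

\smallskip
{\em The signs.} Let $v$ be marked and let $s,s',s''\in\{\pm1\}$. The functions $X=-ss'z^{v'-v}$ and $Y=-ss''z^{v''-v}$ are coordinates on $(\bR^*)^2$, and (\ref{eq:ab}) gives
\[
sz^v+s'z^{v'}+s''z^{v''}=s\,(s')^\alpha(s'')^\beta\,X^\alpha Y^\beta(1-X-Y).
\]
In the triangle $X,Y>0$, $X+Y<1$, the function $X^\alpha Y^\beta(1-X-Y)$ has a maximum. It is non-degenerate, since the logarithm of this function has negative definite Hessian. So the trinomial has a non-degenerate local minimum in $(\bR^*)^2$ if $s=-(s')^\alpha(s'')^\beta$.

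We choose signs $s_w$, for $w\in\Delta$, in the order of decreasing $j$ and, within a row, of decreasing $i$. The points $v'$ and $v''$ come before $v$ in this order. We can therefore arrange that, for every marked $v$, the trinomial
\[
Q_v:=s_vz^v+s_{v'}z^{v'}+s_{v''}z^{v''}
\]
has a non-degenerate local minimum in $(\bR^*)^2$.

\smallskip
{\em The heights.} By induction on $j\ge0$, choose strictly increasing real sequences $\sigma_j(0),\dots,\sigma_j(e)$ such that:
\begin{itemize}
\item[-] if $j$ is odd, then $\sigma_{j+1}(0)<\sigma_j(0)$ and $\sigma_j(e)<\sigma_{j+1}(1)$;
\item[-] if $j$ is even and $(i,j)$ is marked, then
\[
\sigma_j(i-1)<\sigma_{j+1}(i+\lfloor i/j\rfloor)<\sigma_j(i).
\]
\end{itemize}
The second requirement can be met because $i+\lfloor i/j\rfloor$ is strictly increasing in $i$. Put
\[
h_j(i):=\sigma_j(0)+\cdots+\sigma_j(i-1),\qquad h(i,j):=Kj^2+h_j(i),
\]
where $K$ is a large constant.

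Let $v=(i,j)$ be marked. Take $\lambda=\sigma_j(i)$ if $j$ is odd and $\lambda=\sigma_{j+1}(i+\lfloor i/j\rfloor)$ if $j$ is even. Consider the function $(a,b)\mapsto h_b(a)-\lambda a$ separately on the rows $b=j$ and $b=j+1$ of $\Delta$. By construction, the points at which it attains its two row minima are exactly $v,v',v''$. Hence there is an affine function $\ell_v(a,b)=\lambda a+\lambda'b+\gamma$ which equals $h$ at these three points and is smaller than $h$ at the other points of the two rows. On the remaining rows,
\[
(h-\ell_v)(a,b)=K(b-j)(b-j-1)+O(1),
\]
where the last term does not depend on $K$. So, for large $K$, we have $h\ge\ell_v$ on $\Delta$, with equality only at $v,v',v''$.

\smallskip
{\em The polynomial.} For $\tau>0$ let $Q^\tau:=\sum_{w\in\Delta}s_w\tau^{h(w)}z^w$. If $v$ is marked, then
\[
\tau^{-\gamma}Q^\tau(\tau^{-\lambda}x,\tau^{-\lambda'}y)=\sum_{w\in\Delta}s_w\tau^{h(w)-\ell_v(w)}z^w
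\]
tends to $Q_v$ as $\tau\to0$. Thus, for small $\tau$, the polynomial $Q^\tau$ has a non-degenerate local minimum at a point $(\tau^{-\lambda}x_\tau,\tau^{-\lambda'}y_\tau)$, where $(x_\tau,y_\tau)$ converges in $(\bR^*)^2$. The pair $(\lambda,\lambda')$ determines the triple $\{v,v',v''\}$, and this triple determines $v$. So distinct marked points give distinct minima when $\tau$ is small.
\end{proof}

\subsection{Failure of the rule}

\begin{theorem}\label{t:main}
Let $n\ge2$ and let $d\ge4$ be even. There is a polynomial germ $g$ in $n$ variables, of order $d$ and Milnor number $(d-1)^n$, with an isolated minimum at $0$, such that
\[
\codim(T_0\cap S_m)\le c(n,d),\qquad
m(g)\ge A(d-1)^{\lfloor n/2\rfloor}\,(d/2)^{\,n-2\lfloor n/2\rfloor}.
\]
The same holds with $T_0$ replaced by the stratum in any given semialgebraic classification.
\end{theorem}

\begin{proof}
Let $Q$ be given by Lemma \ref{l:plane} for $e=d-1$. For large $C>0$, the polynomial $P_2(x,y):=x^d+y^d+CQ(x,y)$ has at least $A(d-1)$ non-degenerate local minima. The polynomial $P_1(x):=\prod_{l=1}^{d/2}(x-l)^2$ has $d/2$ of them. Let $P$ be the sum of $\lfloor n/2\rfloor$ copies of $P_2$ and, if $n$ is odd, of one copy of $P_1$, all in separate variables. Then $P$ has leading form $f=x_1^d+\cdots+x_n^d$, and it has at least as many non-degenerate local minima as the stated lower bound for $m(g)$.

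Apply Proposition \ref{p:generic} to $f$ and to the given classification, which for $T_0$ is the one in (T2). Let $g$ be the germ of $F_t$ at $0$, for some $t\in M^\circ$ close to $0$. Its part of degree $d$ is positive definite, so $g$ has an isolated minimum. The two inequalities follow from Proposition \ref{p:generic} and Lemma \ref{l:scale}.
\end{proof}

\begin{corollary}\label{c:main}
The rule {\rm (\ref{eq:gibbs})} holds for all singularities of corank $n$ if and only if $n\le2$. Moreover, for each $n\ge2$ there are germs $g_d$ of corank $n$ with an isolated minimum, indexed by the even numbers $d\ge4$, such that
\[
\liminf_{d\to\infty}\ \frac{m(g_d)}{\codim(T_0\cap S_m)+1}\ \ge\ \frac{n!}{2^{\lceil n/2\rceil}} .
\]
\end{corollary}

\begin{proof}
By (\ref{eq:c}), $c(n,d)$ is asymptotic to $d^n/n!$. By (\ref{eq:A}), the germs of Theorem \ref{t:main} satisfy $m(g_d)\ge(1-o(1))\,d^n/2^{\lceil n/2\rceil}$. This proves the second statement. The first follows from Theorem \ref{t:two} and from the inequality $n!>2^{\lceil n/2\rceil}$, valid for $n\ge3$.
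\end{proof}

\section{Examples}\label{s:ex}

Here ``generic'' refers to a point of $M^\circ$ close to $0$.

\begin{example}\label{e:quartic}
Let $f=x_1^4+\cdots+x_n^4$. The polynomial $\sum_i(x_i^2-1)^2$ has $2^n$ non-degenerate minima. By Proposition \ref{p:generic} and Lemma \ref{l:scale}, a generic germ $g$ has
\[
m(g)\ge2^n,\qquad \codim T_0+1\le\binom{n+3}{3}-n .
\]
For $n=7$ these numbers are $128$ and $113$. Letting $n$ grow, we see that no polynomial in $\codim T_0$ bounds $m$ in all coranks at once.
\end{example}

\begin{example}\label{e:three}
Let $f=x^{32}+y^{32}+z^{32}$. For $e=31$, the $a_j$ with odd $j$ are $29,27,\dots,1$, with sum $225$. Those with $j=2,4,\dots,28$ are
\[
9,\ 15,\ 17,\ 17,\ 17,\ 15,\ 13,\ 13,\ 11,\ 9,\ 7,\ 5,\ 3,\ 1,
\]
with sum $152$. Hence $A(31)=377$, and a generic germ $g$ satisfies
\[
m(g)\ge377\cdot16=6032,\qquad \codim T_0+1\le\binom{34}{3}-3=5981 .
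\]
\end{example}

\begin{example}\label{e:special}
Genericity is needed in Proposition \ref{p:generic}. For $f=x_1^4+\cdots+x_7^4$ itself, the $128$ minima of $\sum_i(x_i^2-\e^2)^2$ lie on one level. By Proposition \ref{p:level}, the Thom stratum of $f$ has codimension at least $128$, whereas $\codim M=112$. When we move to a generic point of $M$, all these minima survive, but at most $112$ of them can share a level.
\end{example}

\section{On Teissier's question about levels}\label{s:levels}

For the counterexamples of Corollary \ref{c:main} we have $\nu(g)<m(g)$. So the Morse functions with the largest number of minima never have them all on one level. This does not yet answer the first question of Problem D in \cite{Te2}, which asks for just one value of $t$ at which the critical points of equal index have equal values. Indeed, for these germs $g+\e\|x\|^2$ has a single critical point near $0$. To exclude all Morse functions, we need critical points which are forced by topology.

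\begin{theorem}\label{t:levels}
For every $n\ge5$ there is a polynomial germ $g$ in $n$ variables, of order $6$ and Milnor number $5^n$, with the following property. Every Morse function close enough to $g$ in its miniversal unfolding has at least
\[
b(n):=2(2n-5)\,3^{n-2}+2
\]
critical points of index $2$, and at most $c(n,6)$ of them lie on any one level. One has $b(n)>c(n,6)$, so these points never all have the same value.
\end{theorem}

\begin{proof}
The polynomial $(4x^3-3x)^2$ has five critical points, all real and non-degenerate. Three are minima with value $0$ and two are maxima with value $1$. Hence
\[
p(x_1,\dots,x_{n-1}):=\sum_{i=1}^{n-1}(4x_i^3-3x_i)^2
\]
is a proper Morse function on $\bR^{n-1}$ which takes the value $i$ at each critical point of index $i$, and which has no non-real critical points. The set $\{p<3/2\}$ has the homotopy type of a graph with $3^{n-1}$ vertices and $2(n-1)3^{n-2}$ edges. Its first Betti number is therefore at least $(2n-5)3^{n-2}+1$.

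Let $f$ be the homogenisation of $p-3/2$, that is,
\[
f=\sum_{i=1}^{n-1}(4x_i^3-3x_ix_n^2)^2-\frac32\,x_n^6 .
\]
This form has an isolated critical point in $\bC^n$, because $3/2$ is not a critical value of $p$ and the leading form of $p$ is $16\sum_ix_i^6$. It is non-negative on $\{x_n=0\}$. So $L^-(f)$ consists of two copies of $\{p<3/2\}$, and $b_1(L^-(f))\ge b(n)$.

Let $g$ be the germ of $F_t$ at $0$, for some $t\in M^\circ$ close to $0$. On the unit sphere, and for small $r>0$, the function $r^{-6}g(rx)$ is $C^1$-close to $f$, for which $0$ is a regular value. Thus $L^-(g)$ is diffeomorphic to $L^-(f)$. Lemma \ref{l:morse} gives $N_2\ge b(n)$ for all Morse functions close to $g$, and Proposition \ref{p:generic} gives $\nu(g)\le c(n,6)$.

It remains to compare the two numbers. We have $c(n,6)<\binom{n+5}{5}$, and $b(5)-2=270>252=\binom{10}{5}$. When $n$ increases by one, $b(n)-2$ is multiplied by more than $3$, and $\binom{n+5}{5}$ by $(n+6)/(n+1)<2$.
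\end{proof}

\begin{remark}
For $n=5$ there are at least $272$ critical points of index $2$ and at most $246$ on one level. In general they occupy at least $b(n)/c(n,6)$ levels, a number which grows exponentially with $n$. We do not decide the question for $n\le4$. Nor do we address the other part of Problem D, which concerns the elimination of critical points.
\end{remark}

\begin{remark}
Let $C_n$ be the smallest constant such that $m(f)\le C_n(\codim S_m+1)$ for all singularities of corank $n\ge2$. Theorem \ref{t:rule} and Corollary \ref{c:main} give
\[
\frac{n!}{2^{\lceil n/2\rceil}}\le C_n\le\frac{n!}{2}.
\]
In particular $C_2=1$, so Thom's rule is asymptotically sharp in the last corank in which it is true. The exact value of $C_n$ for $n\ge3$ remains open.
\end{remark}

\end{document}
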